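# Compatible Triangulations of Valley-Free Point Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

Aichholzer, Aurenhammer, Hurtado and Krasser conjectured that any two planar point sets in general position, with the same number of points and the same number of hull vertices, have isomorphic triangulations. We prove the conjecture for sets with a triangular hull that avoid one six-point configuration, which we call a *valley*. The triangulations can be found in $O(n^4)$ time. Valley-free sets with $n$ interior points have at least $n!$ order types, and they realize every possible system of radial orders around the three hull vertices. As a consequence, *arbitrary* sets with triangular hulls have isomorphic triangulations if edges may be drawn as arcs that are monotone as seen from each hull vertex. The main tool is a sorting network that matches any two point sets so that every pair keeps at least two of its three radial orders. We also give an exponentially large family of sets that are compatible with every set of the same size and hull size. The general conjecture remains open.

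## 1 Introduction

Many morphing algorithms begin by triangulating the source and the target in the same way. Such *compatible triangulations* define a piecewise linear homeomorphism between the two shapes. They also reduce the morphing problem to the case of a triangulated graph, which Alamdari et al. [2] solved with an optimal $O(n)$ number of linear steps.

When the correspondence between the points is prescribed, compatible triangulations need not exist [13]. For two $n$-gons, $\Theta(n^2)$ additional vertices are needed in the worst case [3]. The algorithm of [2] avoids this cost by moving the vertices before it triangulates.

When the correspondence may be chosen, no obstruction is known beyond the obvious ones. In 2003, Aichholzer, Aurenhammer, Hurtado and Krasser [1] conjectured that there is none.

**Conjecture.** *Two planar point sets in general position, with equally many points and equally many hull vertices, have compatible triangulations. This holds even if a cyclic correspondence between the hull vertices is prescribed.*

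They proved the conjecture for at most three interior points and checked it by computer for at most eight points. They also described a class of sets that are compatible with every set of the right size and hull size. Such sets are called *universal*. Bui [5] proved that the double circle and some of its generalizations are universal.

Further results allow Steiner points. Linearly many suffice inside the hull [1], and two suffice if they may lie far outside it [7]. Barnson et al. [4] refuted several strengthenings of the conjecture.

### 1.1 Main Results

Throughout the paper, a *set* is a finite point set in general position whose convex hull is a triangle $abc$. We call $a,b,c$ the *corners*, and $n$ denotes the number of interior points. The line through two interior points separates one corner from the other two.

Three interior points form a **valley** if

- the three lines they span all separate the same corner from the other two corners, and
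- the three points and those other two corners are not in convex position.

In other words, the three points run roughly parallel to one side of the triangle, and the middle one dips toward that side.

**Theorem 1.** *Any two valley-free sets with $n$ interior points have compatible triangulations, for every prescribed correspondence between their corners. The triangulations can be found in $O(n^4)$ time.*

The earlier results without Steiner points either bound the number of points or require one set to be universal. In Theorem 1 both sets are restricted, but each ranges independently over at least $n!$ order types. If the corner correspondence preserves orientation, then [2] turns the two triangulations into a planar morph from one set to the other with $O(n)$ unidirectional steps.

Every set can be made valley-free without changing the order in which any corner sees the interior points. This gives a statement about all sets.

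**Theorem 2.** *Let $S$ and $S'$ be arbitrary sets with $n$ interior points, and prescribe a correspondence between their corners.*

1. *The interior points can be moved continuously, keeping all three radial orders around the corners, until the two sets have compatible triangulations.*
2. *Without moving any point, one triangulation can be drawn on both $S$ and $S'$ so that every edge is an arc that is monotone as seen from each corner. The edges incident to a corner are straight.*

Our last result keeps the edges straight and allows one set to be arbitrary. A *tower* is a valley-free set whose interior points can be listed as $p_1,\dots,p_n$ so that the triangles $bp_jc$ are nested, from smallest to largest. Listing the ranks of $p_1,\dots,p_n$ around $a$ gives the *permutation* of the tower. Every permutation occurs.

A sequence of distinct numbers is *separable* if it has length one, or if it is the concatenation of two separable sequences such that all entries of one are smaller than all entries of the other. Separable permutations are counted by the Schröder numbers [15], which grow as $(3+2\sqrt2)^{n-o(n)}$.

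**Theorem 3.** *Every tower with a separable permutation is universal.*

These results do not settle the conjecture. We say nothing about hulls with more than three vertices, and Proposition 13 shows that the proof of Theorem 1 fails once valleys are allowed.

The proof of Theorem 1 has two parts. We first choose the bijection, using only the radial orders around the corners. We then build the triangulation one point at a time, in the manner of a canonical ordering [8].

The first part is the harder one. We treat the radial orders of one set as a sorting network, and use it to sort the other set toward a target order that keeps rotating. The resulting Theorem 4 generalizes a theorem of Gaetz and Gao [10], which implies Sidorenko's inequality for two-dimensional posets [14]. Our language of crossings and contacts comes from Pilaud and Pocchiola [12].

Section 2 gives definitions and Section 3 outlines the algorithm. Section 4 constructs the triangulation, and Section 5 analyzes the sorting network. Theorems 2 and 3 are proved in Sections 6 and 7. Section 8 shows the limit of the method, and Section 9 lists open problems.

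## 2 Definitions and Preliminaries

Triangulations of $S$ and $S'$ are *compatible* if some bijection $S\to S'$ maps the triangles of one onto the triangles of the other. All points must be used as vertices. After an affine map, we may assume that both sets have the same corners $a,b,c$ and that the prescribed correspondence is the identity.

**Coordinates.** Send the point with barycentric coordinates $(\alpha,\beta,\gamma)$ to
$$(x,y)=\Big(\frac{\gamma}{\beta+\gamma},\ \frac{\alpha}{\beta+\gamma}\Big).$$
This projective map takes the interior of $abc$ to the half-strip $0<x<1$, $y>0$, and it takes segments to segments. We have $b=(0,0)$ and $c=(1,0)$. The corner $a$ lies at vertical infinity, so it is above every non-vertical line, and an edge to $a$ is an upward ray. The words left, right, above and below refer to this picture.

For an interior point $p=(x,y)$, put
$$s(p)=\frac{y}{x},\qquad t(p)=\frac{y}{1-x}.$$
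The functions $x$, $s$ and $t$ give the *radial orders* around $a$, $b$ and $c$, respectively.

We say that $q$ *dominates* $p$ if $s(q)>s(p)$ and $t(q)>t(p)$. Equivalently, $p$ lies inside the triangle $bqc$. Dominance is a partial order. By convention, $b$ and $c$ dominate nothing.

The ratio $t/s=x/(1-x)$ increases with $x$. Hence, if $p$ is left of $q$, it cannot happen that $s(p)<s(q)$ and $t(p)>t(q)$. Three possibilities remain.

| Relation, for $p$ left of $q$ | Sign of $t(q)-t(p)$ | Sign of $s(q)-s(p)$ | Corner separated by line $pq$ |
|---|---|---|---|
| $p$ dominates $q$ | $-$ | $-$ | $b$ |
| the pair is *level* | $+$ | $-$ | $a$ |
| $q$ dominates $p$ | $+$ | $+$ | $c$ |

**Sweeps.** A *$k$-sweep* of a finite set $V$ is a sequence $(O_i)_{i\in\mathbb Z}$ of linear orders on $V$ with two properties:

- $O_{i+k}$ is the reverse of $O_i$;
- every pair of elements is reversed by exactly one of any $k$ consecutive steps, where *step $i$* is the passage from $O_{i-1}$ to $O_i$.

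Sweeps are a form of the allowable sequences of Goodman and Pollack [11].

Order the interior points of a set by $x$, by $t$ and by $s$, and call these orders $O_0$, $O_1$ and $O_2$. Extend them by letting $O_{i+3}$ be the reverse of $O_i$. The three rows of the table describe the pairs reversed in steps 1, 2 and 3, respectively. So this is a $3$-sweep, which we call the *radial sweep* of the set.

**Coherence.** A bijection between the interior points of $S$ and $S'$ is *coherent* if, for every pair of points, it preserves at least two of the three radial orders. When a bijection is fixed, we give corresponding points the same name.

## 3 Overview of the Algorithm

The basic building block is the following theorem, proved in Section 5.

**Theorem 4.** *Let $(O_i)$ and $(W_i)$ be $k$-sweeps of $n$-element sets $V$ and $V'$. There is a bijection $\varphi:V\to V'$ with the following property. Whenever step $i$ of $W$ reverses $\varphi(p)$ and $\varphi(q)$, the order $W_i$ puts $\varphi(p)$ first if and only if $O_i$ puts $p$ first. For fixed $k$, the bijection can be found in $O(n^4)$ time.*

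The case $k=2$ is a restatement of the surjectivity theorem of Gaetz and Gao [10]. We need the case $k=3$.

**Corollary 5.** *Any two sets with $n$ interior points have a coherent bijection, and one can be found in $O(n^4)$ time.*

*Proof.* Let $(O_i)$ and $(W_i)$ be the two radial sweeps. Apply Theorem 4 to the shifted sweep $(O_{i+1})$ and to $(W_i)$.

Suppose that step $i$ of $W$ reverses the pair $p,q$ and leaves $p$ first. Then $p$ is first in $W_i$, $W_{i+1}$ and $W_{i+2}$. By Theorem 4 it is also first in $O_{i+1}$.

The indices $j$ for which $p$ is first in $O_j$ come in runs of three. So $p$ is first in at least two of $O_i,O_{i+1},O_{i+2}$. These are the three radial orders, up to reversals that are the same for both sets. ∎

Corollary 5 does not assume that the sets are valley-free. That hypothesis is used only in the second part, proved in Section 4.

**Theorem 6.** *Under any coherent bijection, two valley-free sets have compatible triangulations. They can be found in $O(n^2)$ time.*

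Corollary 5 and Theorem 6 together prove Theorem 1.

## 4 From a Coherent Bijection to a Triangulation

We first show that dominance determines the orientation of every triple in a valley-free set.

**Lemma 7.** *Let $u,v,w$ be points of a valley-free set, other than $a$, with $x(u)<x(v)<x(w)$. Then $v$ lies below the segment $uw$ if and only if $u$ or $w$ dominates $v$.*

*Proof.* The claim is clear if $u=b$ and $w=c$. If $u=b$ and $w$ is interior, then $v$ is below $bw$ exactly when $s(v)<s(w)$. By the table, this means that $w$ dominates $v$. The case $w=c$ is symmetric.

Now let all three points be interior, and consider the lines $bv$ and $cv$. Left of $v$ the line $cv$ is the higher one, and right of $v$ the line $bv$ is higher. Call a point *high* if it is above both lines, *low* if it is below both, and *middle* otherwise. High points dominate $v$, low points are dominated by $v$, and middle points form a level pair with $v$.

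- **One of $u,w$ is high and the other is high or middle.** Then both are above the same one of the two lines. So $v$ is below $uw$.
- **One of $u,w$ is low and the other is low or middle.** Then both are below the same one of the two lines. So $v$ is above $uw$.
- **Both are middle.** Then $s$ decreases and $t$ increases along $u,v,w$, so all three pairs are level and all three lines separate $a$. If $v$ were below $uw$, it would lie in the convex hull of $b,u,w,c$, and we would have a valley. So $v$ is above $uw$.
- **One is high and the other is low.** Say $u$ is high; the other case is symmetric. In each of the three pairs the left point dominates the right one, so all three lines separate $b$. If $v$ were above $uw$, it would lie in the triangle $uwa$, and we would have a valley. So $v$ is below $uw$.

In every case, $v$ is below $uw$ exactly when $u$ or $w$ is high. ∎

A *front* is an $x$-monotone path from $b$ to $c$ whose vertices are points of the set. The next lemma advances a front by one point.

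**Lemma 8.** *Let $F=f_0\cdots f_m$ be a front in a valley-free set. Let $z$ be an interior point that is not on $F$ and is not dominated by any vertex of $F$. Suppose that $x(f_l)<x(z)<x(f_r)$ and that $z$ dominates $f_j$ for all $l<j<r$. Let $F'$ be the front obtained by replacing $f_{l+1},\dots,f_{r-1}$ with $z$.*

*Then the triangles $zf_jf_{j+1}$, for $l\le j<r$, lie above $F$ and triangulate the region between $F$ and $F'$.*

*Proof.* Choose $i$ with $x(f_i)<x(z)<x(f_{i+1})$, so that $l\le i<r$. By Lemma 7, $z$ is above the edge $f_if_{i+1}$. Add the triangle $zf_if_{i+1}$ and insert $z$ into the front.

For $j=i+1,\dots,r-1$ in turn, the vertices $z,f_j,f_{j+1}$ are consecutive on the current front. Since $z$ dominates $f_j$, Lemma 7 places $f_j$ below the segment $zf_{j+1}$. So the triangle $zf_jf_{j+1}$ lies above the current front. Add it and delete $f_j$ from the front.

Treat $f_i,\dots,f_{l+1}$ symmetrically. ∎

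For the rest of this section, fix a coherent bijection between $S$ and $S'$. Coherence has two immediate consequences.

- **(C1)** If $q$ dominates $p$ in one set, then $p$ does not dominate $q$ in the other.
- **(C2)** If $p$ and $q$ have opposite left-to-right orders in the two sets, then one of them dominates the other in both sets.

For (C2), note that the $s$-order and the $t$-order of the pair must both be preserved. If the pair were level, these two orders would determine its $x$-order, which would then be preserved as well.

**Lemma 9.** *The interior points can be listed so that, in each of the two sets, no point dominates a later point.*

*Proof.* Draw an arc $p\to q$ whenever $q$ dominates $p$ in at least one set. Suppose that there is a directed cycle, and take a shortest one. By (C1) it has length at least three.

Dominance is transitive, so no two consecutive arcs of the cycle are dominances in the same set. Hence every arc of the cycle is a dominance in exactly one set, and the two sets alternate. By (C1), each arc is a level pair in the other set. By (C2), each arc points right in both sets or left in both sets.

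A cycle cannot point only right or only left. So it has consecutive arcs $p\to q\to r$, where the first points right and the second points left. By symmetry, assume that $p\to q$ is a dominance in $S$ and $q\to r$ is a dominance in $S'$.

In $S$, the pair $q,r$ is level with $r$ on the left, so
$$s(p)<s(q)<s(r).$$
In $S'$, the pair $p,q$ is level with $p$ on the left, so
$$t(p)<t(q)<t(r).$$

There is no arc $p\to r$, since the cycle is shortest. Therefore $t(r)<t(p)$ in $S$, and $s(r)<s(p)$ in $S'$. The bijection thus reverses both the $s$-order and the $t$-order of the pair $p,r$. This contradicts coherence. ∎

*Proof of Theorem 6.* List the interior points as $p_1,\dots,p_n$ according to Lemma 9. After inserting $p_1,\dots,p_h$, we maintain

- a path $F$ that is a front in both sets, and
- a collection of triples that, in both sets, triangulates the region between $bc$ and $F$, with vertices $b,c,p_1,\dots,p_h$.

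Initially $F=bc$ and the collection is empty.

Let $F=f_0\cdots f_m$ and $z=p_{h+1}$. Suppose that the $x$-coordinate of $z$ falls between those of $f_i$ and $f_{i+1}$ in $S$, and between those of $f_j$ and $f_{j+1}$ in $S'$. Put
$$l=\min(i,j),\qquad r=\max(i,j)+1.$$
Then $x(f_l)<x(z)<x(f_r)$ in both sets.

Each of $f_{l+1},\dots,f_{r-1}$ is left of $z$ in one set and right of $z$ in the other. By (C2) it is comparable with $z$ in both sets. Since it precedes $z$ in the list, $z$ dominates it in both sets. Moreover, no vertex of $F$ dominates $z$ in either set.

Lemma 8 therefore applies in both sets, with the same $l$ and $r$. It adds the same triples and produces the same new front.

After inserting $p_n$, join $a$ to every vertex of the final front. The front is $x$-monotone in both sets, so this completes both triangulations. Finding the list and performing the insertions takes $O(n^2)$ time. ∎

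## 5 Synchronizing Two Sweeps

**Reminder of Theorem 4.** *For two $k$-sweeps $(O_i)$ and $(W_i)$ on $n$ elements, there is a bijection under which each pair reversed by step $i$ of $W$ ends that step in the order given by $O_i$.*

Call the elements of $V$ *tokens* and the elements of $V'$ *wires*. Carry out each step of $W$ as a shortest sequence of adjacent transpositions. In any $k$ consecutive steps, every pair of wires is then transposed exactly once.

We keep one token on each wire. The current order of the wires induces an order $\pi$ on the tokens. At the end of step $0$, place the tokens so that $\pi=O_0$. Then run steps $1,2,\dots$ in turn.

During step $i$, the *target* is $O_i$. A pair of tokens is *late* if $\pi$ and the target order it differently. Whenever two wires are transposed, we examine their tokens.

- If the two tokens form a late pair, they stay on their wires, and so they are transposed in $\pi$. This is a *crossing*.
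- Otherwise the two tokens exchange wires, and $\pi$ does not change. This is a *contact*.

If $k$ consecutive steps pass without a contact, the assignment of tokens to wires during those steps is the required bijection. Indeed, every pair of wires is transposed during those steps, and its tokens end up in the target order. The same then holds for all steps, because shifting by $k$ reverses both sweeps.

It remains to bound the number of contacts. The key is that no pair stays late until the target reverses it again.

**Lemma 10.** *For every $i\ge0$, no pair that is reversed by step $i+1$ of $O$ is late at the end of step $i$.*

*Proof.* We use induction on $i$. Let $R$ be the set of pairs reversed by step $i+1$ of $O$, and put $j=i+1-k$. The orders $O_j,\dots,O_i$ all agree on $R$.

If $j\le0$, then the pairs of $R$ are not late at the end of step $0$. Only late pairs are ever transposed in $\pi$, so they are still not late at the end of step $i$.

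Assume that $j\ge1$, and follow the process through steps $j,\dots,i$. At each moment, define the following.

- $U$ is the current target.
- $\omega$ is the order on the tokens obtained from $W_i$ through the current assignment. It is the order that the tokens would reach at the end of step $i$ if no further contact occurred.
- $D$ is the directed graph on the tokens with an arc $p\to q$ whenever $p<_Uq$ and at least one of $\{p,q\}\in R$ and $p<_\pi q$ holds.

Every directed path in $D$ is increasing in $U$. We prove the invariant
$$\text{if } D \text{ has a path from } p \text{ to } q \text{ and } q<_\pi p,\text{ then } p<_\omega q. \tag{I}$$

At the start of step $j$, the order $\omega$ is the reverse of $\pi$, so (I) holds. Three kinds of events can follow.

*The target changes from $O_m$ to $O_{m+1}$, where $j\le m<i$.* The pairs that it reverses are not in $R$. By induction they were not late, so they now become late. Thus $D$ only loses arcs, while $\pi$ and $\omega$ are unchanged. So (I) is preserved.

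*A crossing occurs.* Let the two tokens be $u$ and $w$, with $w<_Uu$. They are adjacent in $\pi$, and the crossing puts $w$ first. The order $\omega$ does not change. We have $w<_\omega u$, because these two wires are not transposed again before the end of step $i$. The graph $D$ gains at most the arc $w\to u$.

Take a path from $p$ to $q$ in the new graph, with $q<_\pi p$ in the new order. Then $\{p,q\}\ne\{u,w\}$, so $q<_\pi p$ also held before the crossing. If the old graph had a path from $p$ to $q$, we are done.

Otherwise the path has the form
$$p\leadsto w\to u\leadsto q,$$
where the two subpaths, possibly trivial, lie in the old graph. Since the path increases in $U$, we have $p\ne u$ and $q\ne w$.

Suppose that $p\ne w$ and $p<_\pi w$. Since $u$ and $w$ are adjacent in $\pi$, we also have $p<_\pi u$. Together with $p<_Uu$, this makes $p\to u$ an old arc. The old graph would then have a path from $p$ to $q$, which we excluded. Hence either $p=w$ or $w<_\pi p$, and the old invariant gives $p\le_\omega w$.

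Symmetrically, $u\le_\omega q$. Therefore
$$p\le_\omega w<_\omega u\le_\omega q,$$
as required.

*A contact occurs.* Let the two tokens be $u$ and $w$, with $u<_Uw$. They are adjacent in $\pi$ with $u$ first, so $u\to w$ is an arc. Neither $\pi$ nor $D$ changes.

Just before the contact, the two wires are about to be transposed, so $w<_\omega u$. The contact exchanges the positions of $u$ and $w$ in $\omega$. In the next two cases, $\omega$ denotes the order before the contact.

Take a path from $p$ to $q$ with $q<_\pi p$. The tokens $p$ and $q$ cannot both belong to $\{u,w\}$. If neither does, their order in $\omega$ is unaffected. Two cases remain.

- **$q\in\{u,w\}$.** Then there is a path from $p$ to $w$, and $w<_\pi p$. The old invariant gives $p<_\omega w<_\omega u$. So $p$ precedes both $u$ and $w$, and it still does after they are exchanged.
- **$p\in\{u,w\}$.** Then there is a path from $u$ to $q$, and $q<_\pi u$. The old invariant gives $w<_\omega u<_\omega q$. So $q$ follows both $u$ and $w$, and it still does after they are exchanged.

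This proves (I).

At the end of step $i$ we have $\omega=\pi$. A late pair in $R$ would be an arc $p\to q$ with $q<_\pi p$, and (I) would give $p<_\pi q$. So no pair in $R$ is late. ∎

*Proof of Theorem 4.* Let $N=\binom n2$, and group the steps into rounds of $k$ consecutive steps.

In one round, the target reverses each of the $N$ pairs once. By Lemma 10, each such reversal creates a late pair. The round also has $N$ transpositions of wires. Each crossing removes one late pair, and each contact removes none.

So, over a round, the number of late pairs grows by exactly the number of contacts. This number starts at $0$ and never exceeds $N$. Hence at most $N$ contacts occur in total, and one of the first $N+1$ rounds has no contact.

For fixed $k$, each round takes $O(n^2)$ time, which gives $O(n^4)$ in all. ∎

## 6 Arbitrary Point Sets

For $r\ge1$, let $\Phi_r$ raise the barycentric coordinates to the power $r$:
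$$\Phi_r(\alpha:\beta:\gamma)=(\alpha^r:\beta^r:\gamma^r).$$
This is a homeomorphism of the triangle that fixes the corners. It maps each segment from a corner to the opposite side onto another such segment, and it preserves all three radial orders. Stretching of this kind is familiar from tropical convexity [9] and from the stretched grid [6].

**Lemma 11.** *For every set $S$ and every sufficiently large $r$, the image $\Phi_r(S)$ is in general position and is valley-free.*

*Proof.* The radial orders determine which corner a line through two interior points separates. So this does not depend on $r$.

Consider three interior points whose three lines separate the same corner. By symmetry, let this corner be $a$, and call the points $u,v,w$ from left to right.

Use the projective chart $(\xi,\eta)=(\gamma/\alpha,\ \beta/\alpha)=(1/s,\ 1/t)$, in which $a$ is the origin. Along $u,v,w$, the coordinate $\xi$ increases and $\eta$ decreases. The map $\Phi_r$ sends $(\xi,\eta)$ to $(\xi^r,\eta^r)$.

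The linear function
$$g(\xi,\eta)=\frac{\xi}{\xi(w)^r}+\frac{\eta}{\eta(u)^r}$$
exceeds $1$ at $\Phi_r(u)$ and at $\Phi_r(w)$, and hence on the segment between them. Its value at $\Phi_r(v)$ tends to $0$ as $r$ grows. For large $r$, the point $\Phi_r(v)$ therefore has smaller $\eta$ than the point of that segment with the same $\xi$. So it lies strictly on the same side of the line $\Phi_r(u)\Phi_r(w)$ as $a$.

Return to the $(x,y)$ picture. There $\Phi_r(v)$ is above the segment $\Phi_r(u)\Phi_r(w)$. Since the pairs are level, the chain $b,\Phi_r(u),\Phi_r(v),\Phi_r(w),c$ is strictly concave. So the triple is neither collinear nor a valley.

No other triple of interior points can be collinear or form a valley. Finally, no two interior points become collinear with a corner, because the radial orders stay strict. ∎

*Proof of Theorem 2.* Choose $r$ large enough for both $S$ and $S'$. By Lemma 11 and Theorem 1, the sets $\Phi_r(S)$ and $\Phi_r(S')$ have compatible triangulations.

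Raising the exponent continuously from $1$ to $r$ gives the motion in part 1.

For part 2, apply $\Phi_r^{-1}$ to the two triangulations. A straight segment is monotone as seen from each corner, and $\Phi_r^{-1}$ preserves this property. It also keeps segments that end at a corner straight. ∎

Lemma 11 also shows that every permutation belongs to a tower. Choose the $x$-coordinates in the prescribed order, let the $y$-coordinates grow fast enough that each point dominates the previous ones, and apply $\Phi_r$. With the corners labelled, these towers have $n!$ distinct order types.

## 7 A Universal Family

In this section one of the two sets, $S'$, is arbitrary. We order its points by splitting them recursively with rotating lines.

**Lemma 12.** *Let $H$ be the convex hull of $b$, $c$ and some interior points of $S'$. Let $e$ be an edge of the upper hull of $H$, and let $Q$ be a set of $m\ge1$ interior points of $S'$ above the line through $e$. Let $\sigma_1,\dots,\sigma_m$ be a separable sequence.*

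*Then $Q$ can be listed as $q_1,\dots,q_m$ so that, for every $j$:*

1. *$q_j$ lies outside the convex hull of $H\cup\{q_1,\dots,q_{j-1}\}$;*
2. *the points $q_i$ that are vertices of the upper hull of $H\cup\{q_1,\dots,q_j\}$ appear from left to right in increasing order of $\sigma_i$.*

*Proof.* We use induction on $m$. The case $m=1$ is clear.

For $m>1$, split $\sigma$ into a separable initial part of length $k$ and a separable final part. By left-right symmetry, assume that the initial part has the smaller entries.

Let $L(\mu)$ be the line of slope $\mu$ that supports $H$ from above. For $q\in Q$, consider the height of $L(\mu)$ at $x(q)$. It is a convex function of $\mu$, and it tends to $+\infty$ as $\mu\to\pm\infty$. So $q$ is above $L(\mu)$ exactly when $\mu$ lies in a bounded open interval, and this interval contains the slope of $e$.

Let $\mu(q)$ be the lower end of the interval. The line $L(\mu(q))$ passes through $q$ and through a vertex of $H$ to the right of $q$. By general position, the values $\mu(q)$ are distinct.

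Let $A$ consist of the $k$ points of $Q$ with the largest values of $\mu(q)$. Let $q^*$ be the point of $A$ with the smallest value, and let $v$ be the vertex of $H$ on $L(\mu(q^*))$. The other points of $A$ are below this line, and the points of $Q\setminus A$ are above it. Hence $e'=q^*v$ is an edge of the upper hull of $H'=\operatorname{conv}(H\cup A)$.

No point of $A$ is right of $v$. Indeed, $v$ is on or below the line through $e$, and $e'$ has smaller slope than $e$. So to the right of $v$ the line through $e'$ is below the line through $e$, whereas the points of $A$ are on or below the former and above the latter. It follows that every upper hull vertex of $H'$ that belongs to $A$ is $q^*$ or is left of $q^*$.

Apply induction to $(H,e,A)$ with the initial part of $\sigma$. Then apply it to $(H',e',Q\setminus A)$ with the final part, and concatenate the two lists. Property 1 follows at once, and so does property 2 for $j\le k$.

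Let $j>k$. An upper hull vertex $p\in A$ is also an upper hull vertex of $H'$, so these vertices are in the correct order among themselves. By induction, so are the upper hull vertices in $Q\setminus A$.

It remains to show that no such $p$ is right of an already listed point $q\in Q\setminus A$. If it were, then $x(q)<x(p)<x(v)$. The point $q$ is above the line through $e'$, the point $v$ is on it, and $p$ is on or below it. So $p$ would be below the segment $qv$, and would not be a hull vertex. ∎

*Proof of Theorem 3.* Let $S$ be a tower with points $p_1,\dots,p_n$ and separable permutation $\sigma$. Apply Lemma 12 to all interior points of $S'$, with $H=e=bc$. Match $q_j$ with $p_j$.

Triangulate $S'$ by inserting $q_1,\dots,q_n$ in turn. Join each new point to the edges of the current upper hull that it sees, and at the end join $a$ to the final upper hull. By property 1, this is a triangulation.

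By property 2, every upper hull that occurs is a front in $S$ as well. In particular, when $q_j$ is inserted, its two neighbors on the new hull correspond to points of $S$ on the left and on the right of $p_j$.

In $S$, the point $p_j$ dominates all earlier interior points. So Lemma 8 performs the same insertion in $S$. The last front is $x$-monotone in $S$, so it can be joined to $a$ there too. ∎

## 8 Coherence Does Not Suffice in General

Corollary 5 applies to all sets, so one might hope to remove the hypothesis on valleys from Theorem 6. This is impossible.

**Proposition 13.** *There are two sets with three interior points that have exactly one coherent bijection and have no compatible triangulations under it.*

*Proof.* In $(x,y)$ coordinates, take the following interior points:
$$S:\quad u=(\tfrac14,1),\quad v=(\tfrac12,\tfrac9{10}),\quad w=(\tfrac34,1),$$
$$S':\quad u=(\tfrac14,1),\quad v=(\tfrac12,10),\quad w=(\tfrac34,4).$$

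All pairs in $S$ are level. By (C2), the only coherent bijection is the one given by the names.

In $S'$, both $v$ and $w$ dominate $u$. So the triangle on the edge $bc$ must be $buc$.

The other triangle on the edge $uc$ has third vertex $v$, $w$ or $a$. In $S$, the triangles $uwc$ and $uac$ contain $v$. In $S'$, the triangle $uvc$ contains $w$. No choice works in both sets. ∎

Here $S'$ is a tower with the separable permutation $132$. So Theorem 3 gives compatible triangulations of these two sets, under a bijection that is not coherent.

## 9 Conclusion

We have proved the compatible triangulation conjecture for valley-free sets with triangular hulls, with an $O(n^4)$-time algorithm. For arbitrary sets with triangular hulls, the radial orders around the corners are never an obstruction. A counterexample with triangular hulls would have to contain a valley in at least one of its two sets.

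By Proposition 13, a proof of the full conjecture must sometimes give up coherence. Section 7 does so by rotating lines around the hull of the points already placed, instead of around fixed corners. We do not know how to combine this with the sorting network of Section 5. A natural next question is whether every tower, or even every valley-free set, is universal. The case of hulls with four or more vertices also remains open.
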